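\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{keylemma}{Lemma}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}

\title{Effective Matsusaka on surfaces from Kodaira vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This note gives a short proof of Fern\'andez del Busto's effective form of
Matsusaka's theorem for surfaces. Let $A$ be an ample divisor on a smooth
complex projective surface $X$. Matsusaka and Mumford \cite{MM} showed that $kA$
is very ample once $k$ exceeds a constant determined by the Hilbert polynomial
of $A$. Siu \cite{Si} found an explicit constant in every dimension, and
Fern\'andez del Busto \cite{FdB} found a much smaller one for surfaces:

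\begin{theorem}[Fern\'andez del Busto]
The divisor $kA$ is very ample for every integer
\[
k>\frac12\Bigl[\frac{(A\cdot(K_X+4A)+1)^2}{A^2}+3\Bigr].
\]
\end{theorem}

His full result covers jets of every order, and we prove it in that generality,
with the same constants.

The proof in \cite{FdB} (see also \cite[\S7]{L1}) is asymptotic. For a suitable
divisor $B$ on a blow-up of $X$, it estimates the moving part of $|nB|$ for
$n\gg0$ by a lemma of Ein, Lazarsfeld and Nakamaye, and then applies
Kawamata--Viehweg vanishing to a fractional divisor. The bound for very
ampleness was improved by Beltrametti and Sommese \cite{BS2}, and again by Tan
\cite{T}, who uses rank two bundles and Bogomolov's instability theorem. Di Cerbo
and Fanelli \cite{DF} obtained bounds in positive characteristic from theorems of
Reider type.

None of these tools is needed for the theorem above. The reason is that, for $k$
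in the stated range, the linear system $|(k-1)A-K_X|$ already contains a curve
with the required singularities, so there is no need to pass to a multiple. This
follows from Riemann--Roch, once the unknown term $\chi(\cO_X)$ is cancelled
against $\chi(K_X+A)\ge0$. Subtracting the curve from $kA$ leaves $K_X+A$, whose
$H^1$ vanishes. We then put the components of the curve back one at a time, and
the Hodge index theorem shows that this can be done without losing the
vanishing. Apart from the basic theory of surfaces, the only input is Kodaira's
theorem for the three divisors $A$, $2A$, $3A$ on $X$ itself.

The individual techniques are classical. Arguing one component at a time goes
back to the numerically connected curves of Franchetta and Ramanujam \cite{R},
which Bombieri \cite{Bo} used on blow-ups to study pluricanonical maps. The
closest precedents are the work of Catanese, Franciosi, Hulek and Reid
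\cite{CFHR}, who deduce pluricanonical embeddings from the single vanishing
$H^1(2K_X)=0$, and Enokizono's Reider-type theorems for effective divisors
\cite{E}. The inequality (2) below is the one that appears in Sakai's version of
Reider's method \cite{Sa}, and the index computation following it parallels
\cite[\S4]{T}. What is added here is the observation that the bound of
\cite{FdB}, for all jets, is within reach of this elementary method.

\section*{\S1. Putting back the components of a curve}

We write $H^i(G)$, $h^i(G)$ and $\chi(G)$ for the cohomology of the line bundle
attached to a divisor $G$. All divisors have integer coefficients, and the zero
divisor counts as effective. We use Riemann--Roch, Serre duality and adjunction
freely. The Hodge index theorem is used in the following form: if $N^2>0$, then
$(N\cdot G)^2\ge N^2\,G^2$ for every divisor $G$. For all of these see
\cite[III.7, V.1]{Ha}.

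\begin{keylemma}
On a smooth projective surface $Y$, let $N$ be a nef divisor with $N^2>0$, and
let $B$ be a divisor with
\[
N^2\,B^2>(N\cdot B-2)^2. \tag{1}
\]
Suppose that $H^1(K_Y+B-D)=0$ for some effective divisor $D$ with
$N\cdot D<N\cdot B$. Then $H^1(K_Y+B-F)=0$ for some effective divisor $F$ with
$N\cdot F=0$.
\end{keylemma}

\begin{proof}
Among the divisors $F$ with $0\le F\le D$ and $H^1(K_Y+B-F)=0$, choose a minimal
one. If $C$ is a prime component of $F$, restriction to $C$ gives an exact
sequence
\[
0=H^1(K_Y+B-F)\longrightarrow H^1(K_Y+B-F+C)\longrightarrow
H^1\bigl(C,\omega_C(B-F)\bigr).
\]
The middle group is nonzero by minimality, hence so is the last. By duality,
$\cO_C(F-B)$ has a nonzero section, and therefore $(F-B)\cdot C\ge0$. Summing over
the components of $F$ with their multiplicities, we find
\[
(F-B)\cdot F\ge0, \tag{2}
\]
that is, $(B-2F)^2\ge B^2$. The index theorem and (1) now give
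\[
(N\cdot B-2N\cdot F)^2\ \ge\ N^2\,(B-2F)^2\ \ge\ N^2\,B^2\ >\ (N\cdot B-2)^2 .
\]
This is impossible if $1\le N\cdot F\le N\cdot B-1$. Since
$0\le N\cdot F\le N\cdot D\le N\cdot B-1$, it follows that $N\cdot F=0$.
\end{proof}

\section*{\S2. Proof of the theorem}

Let $\kappa\ge0$ be an integer. A divisor $L$ on $X$ is \emph{$\kappa$-jet ample}
\cite{BS1} if the restriction map
\[
H^0(L)\longrightarrow
H^0\bigl(\cO_X(L)\otimes\cO_X/\fm_{x_1}^{\kappa_1}\cdots\fm_{x_r}^{\kappa_r}\bigr)
\tag{3}
\]
is onto for all distinct points $x_1,\dots,x_r$ and all positive integers
$\kappa_1,\dots,\kappa_r$ with sum $\kappa+1$. For $\kappa=0$ this is global
generation, and for $\kappa=1$ it is very ampleness. Here is the main theorem of
\cite[\S2]{FdB}.

\begin{theorem}
If $A$ is ample on the smooth complex projective surface $X$, then $kA$ is
$\kappa$-jet ample for every integer
\[
k>\frac12\Bigl[\frac{(A\cdot(K_X+4A)+1)^2}{A^2}+\kappa^2+4\kappa-2\Bigr].
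\]
\end{theorem}

Kodaira's vanishing theorem says that $H^i(K_X+L)=0$ for $L$ ample and $i>0$. We
need only the cases
\[
H^1(K_X+tA)=H^2(K_X+tA)=0\qquad(t=1,2,3). \tag{4}
\]
Put $H=K_X+3A$. The first lemma is well known (cf.\ \cite{F}), and so is the
polynomial trick in its proof.

\begin{lemma}
We have $A\cdot H\ge0$ and $H^2\ge0$.
\end{lemma}

\begin{proof}
The polynomial $t\mapsto\chi(K_X+tA)$ has degree two, so it is nonzero at some
$t\in\{1,2,3\}$. By (4) there is then an effective divisor $G\sim K_X+tA$, and
$H\sim G+(3-t)A$. In particular $A\cdot H\ge0$.

Suppose that $H\cdot C<0$ for an irreducible curve $C$. Then $G\cdot C<0$, so
$C^2<0$. Also $K_X\cdot C<-3A\cdot C\le-3$. This contradicts the adjunction
inequality $(K_X+C)\cdot C\ge-2$. Hence $H$ is nef, and
$H^2=H\cdot G+(3-t)H\cdot A\ge0$.
\end{proof}

Fix points $x_i$ and integers $\kappa_i$ as in (3), and set
\[
a=A^2,\qquad h=A\cdot H,\qquad m=k+3,\qquad s=\sum_{i=1}^r(\kappa_i+1)^2 .
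\]
Then $4\le s\le(\kappa+2)^2$, the upper bound because
$(\kappa+2)^2-s=\sum_{i\ne j}\kappa_i\kappa_j-(r-1)\ge0$. The hypothesis on $k$
reads $2ma>(h+a+1)^2+a(\kappa+2)^2$. As $a\ge1$ and $h\ge0$, it implies
\[
2ma>(h+2)^2+as. \tag{5}
\]
Since $s\ge4$ and $(h+2)^2\ge6h$, we deduce that
\[
m\ge3\qquad\text{and}\qquad ma-3h>s/2. \tag{6}
\]

Let $f\colon Y\to X$ be the blow-up of the points $x_i$, and let $E_i$ be the
exceptional curve over $x_i$. Then $K_Y=f^*K_X+\sum E_i$. For any divisor $L$ on
$X$ and any integers $e_i\ge0$ there is the standard identification
\cite[Lemma 4.3.16]{L2}
\[
H^j\Bigl(Y,\,f^*L-\sum e_iE_i\Bigr)=
H^j\bigl(X,\cO_X(L)\otimes\fm_{x_1}^{e_1}\cdots\fm_{x_r}^{e_r}\bigr). \tag{7}
\]
As in \cite{FdB}, we work with the divisors
\[
N=f^*A,\qquad B=f^*(kA-K_X)-\sum(\kappa_i+1)E_i .
\]

\begin{lemma}
The linear system $|B-N|$ is not empty.
\end{lemma}

\begin{proof}
Let $M=(k-1)A-K_X=(m-1)A-H$. By (7) we need a nonzero section of $M$ vanishing
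to order at least $\kappa_i+1$ at each $x_i$. This imposes at most
$\sum\binom{\kappa_i+2}{2}\le s$ linear conditions, so it is enough to show that
$h^0(M)>s$.

By (6), $A\cdot(K_X-M)=2h-(m+2)a<0$. Thus $h^2(M)=0$ and $h^0(M)\ge\chi(M)$.
Moreover $\chi(K_X+A)\ge0$ by (4). Riemann--Roch, Lemma 1 and (6) give
\begin{align*}
2h^0(M)&\ge 2\chi(M)-2\chi(K_X+A)=(M+A)\cdot(M-K_X-A)\\
&=(mA-H)\cdot\bigl((m+1)A-2H\bigr)\\
&=m(m+1)a-(3m+1)h+2H^2\\
&\ge(m+1)(ma-3h)>2s. \qedhere
\end{align*}
\end{proof}

Choose $D\in|B-N|$. We check the hypotheses of the Lemma of \S1. The divisor $N$
is nef with $N^2=a>0$, and $N\cdot D=N\cdot B-a<N\cdot B$. By Serre duality, (7)
and (4),
\[
h^1(K_Y+B-D)=h^1(K_Y+N)=h^1(-N)=h^1(-A)=h^1(K_X+A)=0 .
\]
Finally $kA-K_X=mA-H$, so $N\cdot B=ma-h$ and $B^2=m^2a-2mh+H^2-s$. Hence
\[
N^2\,B^2-(N\cdot B-2)^2=4ma+aH^2-(h+2)^2-as>0 \tag{8}
\]
by Lemma 1 and (5).

We obtain an effective divisor $F$ with $N\cdot F=0$ and $H^1(K_Y+B-F)=0$. Since
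$A$ is ample, $F=\sum\eta_iE_i$ with $\eta_i\ge0$. Thus
$K_Y+B-F=f^*(kA)-\sum(\kappa_i+\eta_i)E_i$, and (7) gives
\[
H^1\bigl(X,\cO_X(kA)\otimes
\fm_{x_1}^{\kappa_1+\eta_1}\cdots\fm_{x_r}^{\kappa_r+\eta_r}\bigr)=0 .
\]
So for $L=kA$ the map (3) is onto with the exponents $\kappa_i+\eta_i$, and a
fortiori with the exponents $\kappa_i$. The theorem is proved. \qed

\medskip
The cases $\kappa=0$ and $\kappa=1$ give the following, which contains the
statement in the introduction.

\begin{corollary}
Put $\mu=(A\cdot(K_X+4A)+1)^2/A^2$. Then $kA$ is globally generated for
$k>\frac12(\mu-2)$ and very ample for $k>\frac12(\mu+3)$.
\end{corollary}

\begin{remark}
The hypothesis on $k$ was used only to obtain (6) and (8). Since
$(h+3)^2\ge12h$, both also follow from $4ma>(h+3)^2+2as$. The same proof
therefore shows that $kA$ is $\kappa$-jet ample for
\[
k>\frac{(A\cdot(K_X+3A)+3)^2}{4A^2}+\frac{\kappa^2+4\kappa-2}{2}.
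\]
For very ampleness, a bound with the factor $\frac14$ is already in \cite{T}. We
make no claim to reprove the bounds that involve $K_X^2$, namely Tan's and the
variant stated in the closing remark of \cite{FdB}.
\end{remark}

\begin{remark}
The ground field entered only through (4). So the theorem holds over any
algebraically closed field, provided that $H^1(K_X+tA)=0$ for $t=1,2,3$.
\end{remark}

\begin{thebibliography}{CFHR}

\bibitem[BS1]{BS1} M. Beltrametti and A. Sommese, \emph{On $k$-jet ampleness},
Complex Analysis and Geometry, Plenum, New York, 1993, 355--376.

\bibitem[BS2]{BS2} M. Beltrametti and A. Sommese, \emph{Sharp Matsusaka-type
theorems on surfaces}, Math. Nachr. \textbf{191} (1998), 5--17.

\bibitem[Bo]{Bo} E. Bombieri, \emph{Canonical models of surfaces of general
type}, Publ. Math. IH\'ES \textbf{42} (1973), 171--219.

\bibitem[CFHR]{CFHR} F. Catanese, M. Franciosi, K. Hulek and M. Reid,
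\emph{Embeddings of curves and surfaces}, Nagoya Math. J. \textbf{154} (1999),
185--220; arXiv:alg-geom/9607021.

\bibitem[DF]{DF} G. Di Cerbo and A. Fanelli, \emph{Effective Matsusaka's theorem
for surfaces in characteristic $p$}, Algebra Number Theory \textbf{9} (2015),
1453--1475.

\bibitem[E]{E} M. Enokizono, \emph{Vanishing theorems and adjoint linear systems
on normal surfaces in positive characteristic}, Pacific J. Math. \textbf{324}
(2023), 71--110; arXiv:2104.00197.

\bibitem[FdB]{FdB} G. Fern\'andez del Busto, \emph{A Matsusaka-type theorem for
surfaces}, arXiv:alg-geom/9410018 (1994).

\bibitem[F]{F} T. Fujita, \emph{On polarized manifolds whose adjoint bundles are
not semipositive}, Algebraic Geometry, Sendai, Adv. Stud. Pure Math. \textbf{10}
(1987), 167--178.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in
Mathematics \textbf{52}, Springer, 1977.

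\bibitem[L1]{L1} R. Lazarsfeld, \emph{Lectures on linear series},
arXiv:alg-geom/9408011 (1994).

\bibitem[L2]{L2} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I},
Springer, 2004.

\bibitem[MM]{MM} T. Matsusaka and D. Mumford, \emph{Two fundamental theorems on
deformations of polarized varieties}, Amer. J. Math. \textbf{86} (1964),
668--684.

\bibitem[R]{R} C. P. Ramanujam, \emph{Remarks on the Kodaira vanishing theorem},
J. Indian Math. Soc. \textbf{36} (1972), 41--51.

\bibitem[Sa]{Sa} F. Sakai, \emph{Reider--Serrano's method on normal surfaces},
Algebraic Geometry (L'Aquila, 1988), Lecture Notes in Math. \textbf{1417},
Springer, 1990, 301--319.

\bibitem[Si]{Si} Y.-T. Siu, \emph{An effective Matsusaka big theorem}, Ann. Inst.
Fourier \textbf{43} (1993), 1387--1405.

\bibitem[T]{T} S.-L. Tan, \emph{Effective behavior of multiple linear systems},
Asian J. Math. \textbf{8} (2004), 287--304; arXiv:math/0312078.

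\end{thebibliography}
\end{document}
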